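# A Square-Root Law for Planning under Correlated Demand in Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study atomic congestion games in which the set of active players is random, with an arbitrary joint distribution. Equilibria are compared with a prophet planner, who sees this set before routing. The known guarantees for this comparison assume independence. For costs of degree at most $d$, we show that the worst-case prophet price of anarchy of every distribution equals an index of the distribution alone, up to a factor that depends only on $d$. The worst case over all distributions on $n$ players is $\Theta(n^{d/2})$, and Pigou's network attains it. For independent groups of size $b$ it is $\Theta(b^{d(d+1)/(d+2)})$, and for exchangeable players it has a closed form. If each active player is publicly detected with probability $\varepsilon$, it drops to $\Theta(\min\{\sqrt n,1/\varepsilon\}^d)$. For $k$ splittable commodities, we obtain an oblivious routing with ratio $\sqrt k$ for every monotone norm, and the leading constant is optimal.

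## 1. Introduction

Commuters choose their routes without knowing who else will travel. The resulting inefficiency has two sources: commuters are selfish, and they are uninformed. Cominetti et al. (2019) separated the two by means of two benchmarks. An *ordinary planner* knows only the distribution of the demand. A *prophet planner* knows its realization, as a navigation platform with perfect data would. For players who participate independently, they determined the price of anarchy against both planners. Neither exceeds the bound for deterministic games, so under independence real-time information is worth at most a constant factor.

Travel decisions are rarely independent. Colleagues keep the same schedule, and an event brings out a whole crowd. The independent model accommodates such factors only if everybody observes them. Yet real-time data are collected precisely because many factors go unobserved.

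This raises three questions. Which forms of dependence preserve a bounded prophet price of anarchy? How large can the loss be otherwise? How much data does it take to remove the loss? We answer all three, up to factors that depend only on the degree of the costs.

### 1.1. Our Contribution

We work with a class $\mathcal C_d$ of costs that contains all polynomials of degree at most $d$ with nonnegative coefficients. To each distribution $\mu$ of the active set we attach an index $\kappa_d(\mu)$, whose definition involves no game. Theorem 1 shows that the worst-case prophet price of anarchy under $\mu$ is $\Theta(\kappa_d(\mu))$. The same holds for the ratio between the two planners. The theorem also covers arbitrary correlated private types.

We then obtain the following tight bounds.

| Participation | Worst-case prophet price of anarchy | Result |
|---|---|---|
| Arbitrary, $n$ players | $\Theta(n^{d/2})$ | Theorem 2 |
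| Independent groups of size at most $b$ | $\Theta(b^{d(d+1)/(d+2)})$ | Theorem 3 |
| A given exchangeable distribution | Within a constant of an explicit Pigou bound | Theorem 4 |
| Arbitrary, with detection probability $\varepsilon$ | $\Theta(\min\{\sqrt n,1/\varepsilon\}^d)$ | Theorem 5 |

The first line is the square-root law of the title. Although $n$ players can crowd on a resource and multiply its cost by $n^d$, ignorance of the demand never costs more than a crowd of order $\sqrt n$. The last line shows that observing a fixed fraction of the commuters restores a constant bound under every form of dependence. Theorem 6 is a version of the square-root law for splittable demands, with a sharp constant.

In the independent case, the standard proof lets each player draw a scenario from her posterior and imitate the prophet in that scenario. Under dependence this deviation can lose a factor of order $n^d$. Our main tool (Lemma 3) replaces the posteriors by distorted beliefs. All of them derive from one weighting of the scenarios, chosen to be proportionally fair to the players.

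### 1.2. Related Work

#### 1.2.1. Ordinary and prophet price of anarchy

The smoothness bounds of Roughgarden (2015a) extend to the prophet benchmark when types are independent (Syrgkanis 2012, Roughgarden 2015b). This extension is known to fail for correlated types. Cominetti et al. (2019) refined it for Bernoulli players, and our deviations generalize their prophet-like strategies. Against the ordinary planner, smoothness bounds survive arbitrary correlation (Correa et al. 2019).

The concluding section of Cominetti et al. (2019) suggests that, under unrestricted dependence, both worst-case ratios equal the deterministic one. Example 1 shows that this is not so for the prophet.

#### 1.2.2. The gap between the planners

Alon et al. (2012) studied this gap for network cost sharing, under the name of Bayesian ignorance. Emek et al. (2019) bounded it for polynomial costs and independent types. Fujii (2025) found a gap of order $\sqrt n$ for submodular welfare maximization with correlated types. We know of no earlier tight bound for congestion costs under correlated participation, nor of a characterization for each distribution.

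#### 1.2.3. Oblivious routing

For maximum congestion in directed networks with $k$ commodities, Azar et al. (2003) gave an $\Omega(\sqrt k)$ lower bound. We reuse their instance in Theorem 5. Ene et al. (2016) exploited a conflict between a shared link and private links similar to that of Example 1.

Al-Najjar et al. (2022) proved the matching $O(\sqrt k)$ bound, improving on Hajiaghayi et al. (2007). Bertsimas and Goyal (2012) had proved a related square-root bound for affine policies, also by splitting coordinates into two classes. Thus the order $\sqrt k$ in Theorem 6 is not new. What we add there is the sharp constant, for all monotone norms, and a smaller exponent for $\ell_r$ norms. For undirected networks and splittable flows, see Englert and Räcke (2009).

#### 1.2.4. Other related work

Maximizing a product to obtain a balanced weighting is a classical device (Lozanovskii 1969, Kelly 1997). Running an online algorithm on a sample, in order to prepare for the rest of the input, is an idea used by Argue et al. (2022) and Gupta et al. (2023). Theorem 5 combines it with the analysis of greedy load balancing (Awerbuch et al. 1995) and the compensator argument of Garsia (1973).

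### 1.3. Organization of the Paper

Section 2 sets up the model, and Section 3 proves the characterization. Section 4 derives the tight bounds, and Section 5 lists open questions. The remaining proofs are in Section EC.1.

## 2. Congestion Games with Correlated Participation

### 2.1. Equilibria and Planners

There are players $\mathcal N=\{1,\dots,n\}$ and a finite set $\mathcal E$ of resources. Player $i$ chooses a strategy $s_i\in\mathcal S_i\subseteq 2^{\mathcal E}$. The set $I\subseteq\mathcal N$ of active players has distribution $\mu$ and is not observed. We discard players who are never active, so that $p_i=\mathsf P(i\in I)>0$.

The load of resource $e$ is $X_e(s)=|\{i\in I:e\in s_i\}|$. The individual and social costs are
$$
C_i(s)=\mathsf E\Big[\mathbf 1_{\{i\in I\}}\sum_{e\in s_i}c_e(X_e(s))\Big],\qquad C(s)=\sum_iC_i(s)=\sum_e\mathsf E\big[X_e(s)\,c_e(X_e(s))\big].
$$
A profile is a (Bayes–Nash) *equilibrium* if no player can lower her cost by deviating. Equilibria exist, because the expectation of the potential of Rosenthal (1973) is an exact potential.

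The ordinary planner pays $C_{\rm ord}=\min_sC(s)$. For each $J\subseteq\mathcal N$, fix a profile $s^J$ that minimizes the total cost when the active set is $J$. The prophet plays $s^I$, at expected cost $C_{\rm pr}$. With the convention $0/0=1$, define
$$
\mathsf{Gap}=\frac{C_{\rm ord}}{C_{\rm pr}},\qquad \mathsf{PPoA}=\max_{s\text{ equilibrium}}\frac{C(s)}{C_{\rm pr}} .
$$

**Remark 1.** Suppose that players have finitely many private types, which determine their strategy sets and are drawn from a correlated prior. Treat each pair (player, type) as a separate player, active when that type is realized. Equilibria and both planners are unchanged, so this setting is a special case of ours.

### 2.2. Costs of Bounded Degree

Fix a real number $d>0$ and put
$$
r=d+1,\qquad r'=r/d,\qquad L=\lceil 4r\rceil,\qquad \lambda=L^d,
$$
so that $1/r+1/r'=1$. Constants hidden in $O$, $\Omega$ and $\Theta$ depend only on $d$.

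Let $\mathcal C_d$ be the class of nonnegative nondecreasing functions $c$ on $\{1,2,\dots\}$ for which $c(x)/x^d$ is nonincreasing. We set $c(0)=0$. Write $\mathsf{Gap}(\mathcal C_d,\mu)$ and $\mathsf{PPoA}(\mathcal C_d,\mu)$ for the suprema over all games with distribution $\mu$ and costs in $\mathcal C_d$.

The next two lemmas are the usual smoothness argument, in the form that we need.

**Lemma 1.** *For $c\in\mathcal C_d$, real $z\ge0$ and integer $m\ge 0$,*
$$
z\,c(m+1)\le\lambda\, z\,c(\lceil z\rceil)+\frac{m\,c(m)}{2r}.\tag{1}
$$

*Proof.* First let $z$ be a positive integer. If $m+1\le Lz$, then $c(m+1)\le\lambda c(z)$. Otherwise $m\ge Lz\ge 4r$, so $z\le m/(4r)$ and $c(m+1)\le e^{d/m}c(m)\le2c(m)$. For real $z>0$, multiply the inequality for $\lceil z\rceil$ by $z/\lceil z\rceil\le1$. ∎

**Lemma 2.** *Take any mixed strategies. Let $x_{ie}$ be the probability that player $i$'s mixed strategy uses $e$, and put $Z_e=\sum_{i\in I}x_{ie}$. Every equilibrium $s$ satisfies*
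$$
C(s)\le2\lambda\sum_e\mathsf E\big[Z_e\,c_e(\lceil Z_e\rceil)\big].
$$

*Proof.* No player gains by switching to her mixed strategy. Summing over the players gives $C(s)\le\sum_e\mathsf E[Z_e\,c_e(X_e(s)+1)]$. Apply (1) and rearrange. ∎

The same proof works for coarse correlated equilibria, viewed as lotteries over profiles drawn independently of $I$. All our upper bounds on equilibrium costs therefore hold for these as well.

**Example 1.** Let $\mu$ be exchangeable, that is, invariant under permutations of the players. Put $N=|I|$ and $\theta=\mathsf E[N^r]/\mathsf E[N]$. In Pigou's network, all players choose between a link of cost $x^d$ and a link of constant cost $\theta$.

If everybody takes the first link, an active player expects to pay $\theta$, so this is an equilibrium. The prophet can send everybody to the cheaper link. Hence
$$
\mathsf{PPoA}\ge H_d(\mu):=\frac{\mathsf E[N^{d+1}]}{\mathsf E[N\min\{N^d,\theta\}]}.\tag{2}
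$$
Now let $n\ge2$. Give $\mathcal N$ a mass proportional to $\beta$, and each singleton a mass proportional to $1-\beta$. Then $\theta=1-\beta+\beta n^d$. For $\beta=n^{-d/2}$ we get
$$
H_d(\mu)=\frac{\theta}{1-\beta+\beta\theta}=\frac{\theta}{2-\beta^2}\ge\frac{n^{d/2}}2 .
$$
With affine costs and $n=25$, this already exceeds the deterministic bound of $5/2$.

## 3. Prophet Price of Anarchy with a General Distribution

A *scenario* is a set $J$ with $\mu(J)>0$. Let $A_i$ be the set of scenarios that contain $i$. Functions of the scenario are regarded as random variables, and $\|\cdot\|_q$ is the norm of $L^q(\mu)$.

**Definition 1.** A *belief profile* $\nu$ consists of a probability distribution $\nu_i$ on $A_i$ for each player. A *pattern* $B$ consists of a subset $B_i\subseteq A_i$ for each player. Put
$$
Y_B=\sum_i\mathbf 1_{B_i},\qquad Z_{\nu,B}=\sum_i\nu_i(B_i)\,\mathbf 1_{A_i}.
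$$
The *index* of $\mu$ is
$$
\kappa_d(\mu)=\min_\nu\ \max_{B}\ \max_{j\in\{1,r\}}\ \frac{\mathsf E[Z_{\nu,B}^{\,j}]}{\mathsf E[Y_B^{\,j}]},
$$
where $B$ ranges over the patterns in which some $B_i$ is nonempty.

Think of $B_i$ as the scenarios in which the prophet sends player $i$ through a given resource. Then $Y_B$ is the prophet's load. If instead each player imitates the prophet in a scenario drawn from her belief, the mean load is $Z_{\nu,B}$. Taking $B_i=A_i$ shows that $\kappa_d(\mu)\ge1$.

**Theorem 1.** *For every distribution $\mu$,*
$$
\kappa_d(\mu)\le\mathsf{Gap}(\mathcal C_d,\mu)\le\mathsf{PPoA}(\mathcal C_d,\mu)\le8\lambda(1+4^d)\,\kappa_d(\mu).
$$
*The first inequality holds already for games in which every cost is constant or proportional to $x^d$.*

*Proof.* Write $\kappa=\kappa_d(\mu)$. The middle inequality is immediate.

*Lower bound.* Each ratio in Definition 1 is continuous and convex in $\nu$. By the minimax theorem, there is a probability vector $(w_{B,j})$ such that
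$$
\sum_{B,j}w_{B,j}\,\frac{\mathsf E[Z_{\nu,B}^{\,j}]}{\mathsf E[Y_B^{\,j}]}\ge\kappa\quad\text{for all }\nu.\tag{3}
$$
Create one resource for each pair $(B,j)$, with cost $w_{B,j}\,x^{j-1}/\mathsf E[Y_B^j]$. For each $J\in A_i$, give player $i$ the strategy $\{(B,j):J\in B_i\}$.

If every active player uses the strategy indexed by $I$, the load of $(B,j)$ is $Y_B$. Hence $C_{\rm pr}\le1$. A fixed profile selects one scenario $J_i$ for each player. Its loads are $Z_{\nu,B}$, where $\nu_i$ is the point mass at $J_i$. Hence $C_{\rm ord}\ge\kappa$ by (3).

*Upper bound.* Let $\nu$ attain $\kappa$. Fix a pattern $B$ and write $Y=Y_B$ and $Z=Z_{\nu,B}$. We claim that
$$
\mathsf E[Z\,c(\lceil Z\rceil)]\le4(1+4^d)\,\kappa\,\mathsf E[Y\,c(Y)]\quad\text{for all }c\in\mathcal C_d.\tag{4}
$$

Fix $t\in\{1,\dots,n\}$ and split each $B_i$ according to whether $Y\le t$ or $Y>t$. This gives two patterns, with $Y'=Y\mathbf 1_{\{Y\le t\}}$, $Y''=Y\mathbf 1_{\{Y>t\}}$ and $Z=Z'+Z''$. Note that $Z\lceil Z\rceil^d\le Z+2^dZ^r$. Distinguishing the cases $Z\le2Z'$ and $Z\le 2Z''$, we get
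$$
Z\min\{\lceil Z\rceil,t\}^d\le2Z'+2\cdot4^d(Z')^r+2t^dZ''.
$$
Take expectations, apply the definition of $\kappa$ to each term, and use $Y'\le(Y')^r$:
$$
\mathsf E\big[Z\min\{\lceil Z\rceil,t\}^d\big]\le2(1+4^d)\,\kappa\,\mathsf E\big[Y\min\{Y,t\}^d\big].\tag{5}
$$

Let $h$ be the least concave majorant of the points $(x^d,c(x))$, $x=0,\dots,n$. For each $x\ge1$, the line $u\mapsto c(x)(1+u/x^d)$ lies above all these points. Therefore $c(x)\le h(x^d)\le2c(x)$. Moreover, $h$ is nondecreasing and piecewise linear with $h(0)=0$, so $h(u)=\sum_{t=1}^n\alpha_t\min\{u,t^d\}$ for some $\alpha_t\ge0$. Summing (5) with the weights $\alpha_t$ proves (4).

Now take any game. Let player $i$ draw $J$ from $\nu_i$ and play $s_i^J$. For a resource $e$, consider the pattern $B_i=\{J\in A_i:e\in s^J_i\}$. Then $Z_{\nu,B}$ is the variable $Z_e$ of Lemma 2, and $Y_B$ is the prophet's load on $e$. Lemma 2 and (4) complete the proof. ∎

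Choosing the posteriors as beliefs gives a sufficient condition in terms of a maximal inequality. For $g\ge0$, let $Mg=\max_i\mathbf 1_{A_i}\mathsf E[g\mid A_i]$.

**Corollary 1.** *If $K\ge1$ and $\|Mg\|_{r'}\le K\|g\|_{r'}$ for all $g\ge0$, then $\kappa_d(\mu)\le K^r$.*

*Proof.* For $\nu_i=\mu(\cdot\mid A_i)$ we have $\mathsf E[Z_{\nu,B}]=\mathsf E[Y_B]$ and
$$
\mathsf E[gZ_{\nu,B}]=\sum_i\mu(B_i)\,\mathsf E[g\mid A_i]\le\mathsf E[Y_B\,Mg]\le K\|Y_B\|_r\|g\|_{r'}.
$$
By duality, $\|Z_{\nu,B}\|_r\le K\|Y_B\|_r$. ∎

For instance, suppose that each commuter travels when a hidden common factor exceeds her personal threshold. The sets $A_i$ are then nested, and Doob's inequality gives $K=r$. So even very strong correlation can be harmless.

## 4. Tight Bounds for Classes of Distributions

### 4.1. Arbitrary Dependence

Posteriors do not always suffice. In Example 1 with $\beta=1/2$, they give a ratio of at least $2^{-r}n^d$ on the pattern $B_i=\{\{i\}\}$. The next lemma constructs better beliefs for every distribution.

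**Lemma 3.** *For every $\mu$ on $n$ players and every $\tau\in(0,1]$, there is a belief profile $\nu$ such that, for all patterns $B$,*
$$
\mathsf E[Z_{\nu,B}]\le(2/\tau)^r\,\mathsf E[Y_B],\qquad \|Z_{\nu,B}\|_r\le\big(2/\tau+\tau n^{d/r}\big)\|Y_B\|_r .
$$

*Proof.* *Step 1: a fair weighting of the scenarios.* Put $m_i(g)=p_i^{-1/r}\,\mathsf E[g\mathbf 1_{A_i}]$. Let $G$ be the compact set of functions $g\ge0$ with $\|g\|_{r'}=1$. Choose $W\in G$ to maximize $\prod_im_i(W)$, and set $a_i=m_i(W)>0$. We claim that
$$
\sum_i\big(m_i(g)/a_i\big)^{r'}\le n\quad\text{for all }g\in G.\tag{6}
$$
For $t\in[0,1]$, the function $W_t=((1-t)W^{r'}+tg^{r'})^{1/r'}$ belongs to $G$. Since $m_i$ is a positive linear functional, the triangle inequality for the $\ell_{r'}$ norm on $\mathbb R^2$ gives
$$
m_i(W_t)^{r'}\ge(1-t)a_i^{r'}+t\,m_i(g)^{r'}.
$$
By the optimality of $W$, we get $\prod_i\big(1-t+t(m_i(g)/a_i)^{r'}\big)\le1$. Differentiating at $t=0$ proves (6).

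*Step 2: the beliefs.* Call player $i$ *light* if $a_i<\tau$, and *heavy* otherwise. A light player keeps her posterior, $\nu_i=\mu(\cdot\mid A_i)$.

For a heavy player put $V_i=p_i^{1/r'}W$, so that $\mathsf E[V_i\mid A_i]=a_i$ and $\mathsf E[V_i^{r'}\mid A_i]\le1$. Let $h=(2/\tau)^d$ and $u_i=\mathsf E[\min\{V_i,h\}\mid A_i]$. The inequalities of Hölder and Markov give
$$
\tau\le a_i\le u_i+\mathsf P(V_i>h\mid A_i)^{1/r}\le u_i+(u_i/h)^{1/r}.
$$
The last expression is increasing in $u_i$ and equals $\tau$ at $u_i=\tau/2$. Hence $u_i\ge\tau/2$. Define
$$
\nu_i(J)=\frac{\min\{V_i(J),h\}}{u_i}\cdot\frac{\mu(J)}{p_i},\qquad J\in A_i.
$$
This is a probability distribution, and it satisfies
$$
p_i\,\nu_i(J)\le(2/\tau)^r\mu(J),\qquad p_i^{1/r}\,\nu_i(J)\le(2/\tau)\,W(J)\,\mu(J).\tag{7}
$$
The first inequality also holds for light players. Summing it over $J\in B_i$ and over $i$ proves the first assertion of the lemma.

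*Step 3: the higher moment.* Split $Z_{\nu,B}=Z_{\rm heavy}+Z_{\rm light}$ according to the two classes of players. By the triangle inequality, (7) and Hölder's inequality,
$$
\|Z_{\rm heavy}\|_r\le\sum_{i\text{ heavy}}p_i^{1/r}\nu_i(B_i)\le\frac2\tau\,\mathsf E[WY_B]\le\frac2\tau\,\|Y_B\|_r .
$$
For a light player, $p_i^{1/r}\nu_i(B_i)\le(p_i\nu_i(B_i))^{1/r}=\mu(B_i)^{1/r}$. Thus, for $g\in G$,
$$
\mathsf E[gZ_{\rm light}]\le\sum_{i\text{ light}}\mu(B_i)^{1/r}m_i(g)\le\mathsf E[Y_B]^{1/r}\Big(\sum_{i\text{ light}}m_i(g)^{r'}\Big)^{1/r'}\le\|Y_B\|_r\;\tau\, n^{1/r'}.
$$
The last step uses $Y_B\le Y_B^r$, inequality (6) and $a_i<\tau$. The maximum of the left side over $G$ is $\|Z_{\rm light}\|_r$, and $1/r'=d/r$. ∎

**Theorem 2.** *Every distribution on $n$ players satisfies $\kappa_d(\mu)\le3^{d+1}n^{d/2}$. Consequently,*
$$
\sup_\mu\mathsf{PPoA}(\mathcal C_d,\mu)=\Theta(n^{d/2}),\qquad \sup_\mu\mathsf{Gap}(\mathcal C_d,\mu)=\Theta(n^{d/2}).
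$$

*Proof.* Take $\tau=n^{-d/(2r)}$ in Lemma 3. The rest follows from Theorem 1 and Example 1. ∎

**Remark 2.** The ordinary planner does not even need to know $\mu$. Theorem 2 holds for every $\mu$, so the minimax theorem yields a single lottery over profiles whose expected cost, for every active set, is within $O(n^{d/2})$ of the optimum for that set.

### 4.2. Independent Groups

Suppose that the players are partitioned into groups, such as households or firms. Participation is independent across groups and arbitrary within each group. Bernoulli games are the case of groups of size one.

**Theorem 3.** *The supremum of $\mathsf{PPoA}(\mathcal C_d,\mu)$ over all distributions with any number of independent groups, each of size at most $b$, is*
$$
\Theta\big(b^{\,d(d+1)/(d+2)}\big).
$$

For affine costs the bound is $b^{2/3}$, whereas a single group gives $b^{1/2}$. The reason is that a route which protects one group against its rare peaks becomes congested when all groups use it every day.

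### 4.3. Exchangeable Players

Exchangeable distributions include homogeneous Bernoulli players whose common participation probability is random and unobserved. Here the index can be evaluated for each distribution, and Pigou's network is always the worst case up to a constant.

**Theorem 4.** *If $\mu$ is exchangeable, then $\mathsf{PPoA}(\mathcal C_d,\mu)=\Theta(H_d(\mu))$, where $H_d$ is given by (2).*

### 4.4. Partial Observation of the Demand

Suppose that a platform detects each active player independently with probability $\varepsilon\in(0,1]$ and publishes the detected set $D$. An equilibrium now specifies, for each value of $D$, an equilibrium under the conditional distribution of $I$. We compare its expected cost with that of the prophet, who still sees all of $I$.

**Theorem 5.** *Over all distributions and all games with at most $n$ players and costs in $\mathcal C_d$, the worst-case prophet price of anarchy with detection probability $\varepsilon$ is*
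$$
\Theta\big(\min\{\sqrt n,\,1/\varepsilon\}^d\big).
$$

In the worst case, therefore, detection starts to help only when $\varepsilon$ exceeds the order $1/\sqrt n$. For fixed $\varepsilon$, the guarantee depends on neither the population, the network, nor the distribution.

### 4.5. Extension to Splittable Demands

Consider $k$ commodities. The ways of routing one unit of commodity $i$ form a nonempty compact convex set $K_i\subseteq\mathbb R_+^{\mathcal E}$. In a network, this is the convex hull of the incidence vectors of its paths. Let $\|\cdot\|$ be a norm on $\mathbb R^{\mathcal E}$ that is monotone on $\mathbb R^{\mathcal E}_+$. For a demand vector $b\in\mathbb R^k_+$, the prophet obtains
$$
\mathsf{OPT}(b)=\min\Big\{\Big\|\sum_ib_iy_i\Big\|:y_i\in K_i\Big\}.
$$

**Theorem 6.** *There are $x_i\in K_i$ such that*
$$
\Big\|\sum_ib_ix_i\Big\|\le\sqrt k\;\mathsf{OPT}(b)\quad\text{for all }b\ge0.
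$$
*For the $\ell_r$ norm, $\sqrt k$ can be replaced by $k^{d/(2r)}$. Conversely, let $k=q^2+q+1$ with $q$ a prime power. Then there is a single-sink directed network in which every choice of the $x_i$ has ratio greater than $\sqrt k-1/2$ for the maximum load.*

In particular, for splittable traffic with costs proportional to $x^d$, one fixed routing is within a factor $k^{d/2}$ of the optimal social cost for all demands.

## 5. Conclusions

Under independent participation, foresight is worth a constant factor. Under general participation its worth is measured by $\kappa_d(\mu)$, which can reach the order $n^{d/2}$ and no more. By Theorem 1, the ordinary planner suffers the same worst-case order of loss as selfish players. Control over routes therefore cannot remove this loss, whereas a sample of the demand can.

Several questions remain. Theorems 1–5 are tight only up to factors that depend on $d$, and we have not optimized these factors. In particular, we do not know whether the worst case for affine costs is $(1/2+o(1))\sqrt n$, the value given by Example 1. The lower bounds in Theorems 2–5 use routing games, but the one in Theorem 1 uses a general congestion game. Finally, costs that grow faster than every polynomial are not covered.

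---

# Supplementary Material

## EC.1. Proofs

We use two classical inequalities.

**(R)** (Rosenthal 1970.) There is a constant $R$, depending only on $r$, such that independent nonnegative random variables $\xi_\ell$ satisfy
$$
\mathsf E\Big[\Big(\sum_\ell\xi_\ell\Big)^r\Big]\le R\Big(\sum_\ell\mathsf E[\xi_\ell^r]+\Big(\sum_\ell\mathsf E[\xi_\ell]\Big)^r\Big).
$$

**(H)** (Hoeffding 1963, theorem 4.) Consider the sum of a sample of fixed size from a finite list of numbers. The expectation of a continuous convex function of this sum is no larger under sampling without replacement than under sampling with replacement.

### Proof of Theorem 3

*Upper bound.* Let $T=b^{d/(r+1)}$ and $\tau=T^{-1/r}$, so that $\tau b^{d/r}=T$. Apply Lemma 3 to each group separately. For the resulting beliefs, the ratio of first moments is at most $2^rT$ and the ratio of $r$-th moments is at most $(3T)^r$. Extend each player's belief to full scenarios by drawing the other groups independently from their true distributions.

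Fix a pattern $B$. Let $Z_\ell$ and $Y_\ell$ be the contributions of group $\ell$ to $Z=Z_{\nu,B}$ and $Y=Y_B$. Each $Z_\ell$ depends only on the active set of group $\ell$, so the $Z_\ell$ are independent.

Fixing the active sets of the other groups turns $(B_i)_{i\text{ in group }\ell}$ into a pattern for group $\ell$. The variable $Z_\ell$ is the average of the $Z$-variables of these patterns. Jensen's inequality therefore gives
$$
\mathsf E[Z_\ell]\le2^rT\,\mathsf E[Y_\ell],\qquad\mathsf E[Z_\ell^r]\le(3T)^r\,\mathsf E[Y_\ell^r].
$$
Hence $\mathsf E[Z]\le2^rT\,\mathsf E[Y]$. Since $\sum_\ell Y_\ell^r\le Y^r$ and $\mathsf E[Y]^r\le\mathsf E[Y^r]$, inequality (R) yields
$$
\mathsf E[Z^r]\le R\big(3^r+2^{r^2}\big)T^r\,\mathsf E[Y^r].
$$
Thus $\kappa_d(\mu)=O(T^r)$, where $T^r=b^{d(d+1)/(d+2)}$. Now apply Theorem 1.

*Lower bound.* Assume $b\ge2$, put $\beta=1/T$, and take $m$ groups of size $b$. In each group, all players are active with probability $\beta/b$, and each player is the only active one with probability $(1-\beta)/b$. Otherwise nobody is active. Thus $p_i=1/b$.

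Each group has its own local link, of cost $x^d$. Every player may instead use a common highway, of cost $T^rm^{-d}x^d$.

The prophet can send lone players to their local links and complete groups to the highway. By the law of large numbers and bounded convergence, as $m\to\infty$,
$$
C_{\rm pr}\le m+(1+o(1))\,T^rm^{-d}(\beta m)^r=(2+o(1))\,m.
$$

Now fix a profile. If it puts at least half of the players on local links, then by convexity its cost is at least $m(\beta/b)(b/2)^r=2^{-r}mT^r$. Otherwise the mean load of the highway is at least $m/2$, and the cost is at least $T^rm^{-d}(m/2)^r=2^{-r}mT^r$. Hence $\mathsf{Gap}\ge(2^{-r-1}-o(1))\,T^r$. ∎

### Proof of Theorem 4

The lower bound is (2). For the upper bound, write $H=H_d(\mu)$, $\varphi=\min\{N^d,\theta\}$ and $\Delta=\mathsf E[N\varphi]$. By exchangeability, $p_i=\mathsf E[N]/n$, and
$$
\nu_i(J)=n\,\varphi(J)\,\mu(J)/\Delta
$$
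defines a probability distribution on $A_i$. Since $\varphi\le\theta$, we have $p_i\nu_i(J)\le H\mu(J)$. Hence $\mathsf E[Z]\le H\,\mathsf E[Y]$ for every pattern $B$, where $Z=Z_{\nu,B}$ and $Y=Y_B$.

Let $\bar x$ be the average of the numbers $\nu_i(B_i)\in[0,1]$. Because $\varphi^{r'}\le N\varphi$, Hölder's inequality gives
$$
\bar x=\mathsf E[Y\varphi]/\Delta\le\|Y\|_r\,\Delta^{-1/r}.
$$
Given $N$, the variable $Z$ is the sum of $N$ of these numbers, sampled without replacement. By (H) and (R),
$$
\mathsf E[Z^r]\le R\big(\mathsf E[N]\,\bar x+\mathsf E[N^r]\,\bar x^r\big)\le R\big(\mathsf E[Z]+H\,\mathsf E[Y^r]\big)\le2RH\,\mathsf E[Y^r].
$$
Thus $\kappa_d(\mu)=O(H)$, and Theorem 1 applies. ∎

### Proof of Theorem 5

*Upper bound.* Applying Theorem 2 conditionally on $D$ gives $O(n^{d/2})$. It remains to prove $O(\varepsilon^{-d})$.

For $c\in\mathcal C_d$ put $F(z)=\int_0^zc(\lceil u\rceil)\,du$. For real $z\ge0$ and integers $m\ge0$ and $k\ge1$,
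$$
\frac{m\,c(m)}r\le F(m)\le m\,c(m),\qquad z\,c(\lceil z\rceil)\le F(2z),\qquad F(kz)\le k^rF(z).\tag{EC.1}
$$
These follow from monotonicity, from $c(j)\ge(j/m)^dc(m)$ for $1\le j\le m$, and from $\lceil ku\rceil\le k\lceil u\rceil$. Write $F_e$ for the function associated with $c_e$.

*Step 1: greedy routing of the sample.* Give the players independent exponential clocks $T_i$ of rate one, independent of $I$. Realize the detected set as
$$
D=\{i\in I:T_i\le-\ln(1-\varepsilon)\},
$$
with $D=I$ if $\varepsilon=1$. It contains $D'=\{i\in I:T_i\le\varepsilon\}$. Given $D$, the clocks of its members are independent of $I$. So the deviations in Lemma 2 may depend on $D$ and on these clocks.

Route the players of $D'$ in the order of their clocks, and let $Y_e(t)$ be the load at time $t\le\varepsilon$. For every player $i$, let $g_i(t)\in\mathcal S_i$ minimize $\sum_{e\in s_i}c_e(Y_e(t-)+1)$, with ties broken in a fixed order. Player $i\in D'$ is routed on $g_i(T_i)$. Put $Y_e=Y_e(\varepsilon)$.

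Let $O_e$ be the number of players of $D'$ who use $e$ in the prophet's profile $s^I$. Comparing each greedy choice with the prophet's choice gives
$$
\sum_eF_e(Y_e)\le\sum_eO_e\,c_e(Y_e+1).
$$
By (1) and (EC.1), it follows that $\sum_eY_ec_e(Y_e)\le2r\lambda\sum_eO_ec_e(O_e)$. Given $I$, each active player belongs to $D'$ with probability at most $\varepsilon$, and $O_e$ is at most the prophet's load. Therefore
$$
\sum_e\mathsf E[Y_e\,c_e(Y_e)]\le2r\lambda\,\varepsilon\,C_{\rm pr}.\tag{EC.2}
$$

*Step 2: the compensator.* Conditionally on $I$, the counting process $Y_e(t)$ has the continuous compensator
$$
\Lambda_e(t)=\int_0^t\sum_{i\in I}\mathbf 1_{\{T_i\ge u\}}\mathbf 1_{\{e\in g_i(u)\}}\,du.
$$
Put $\Lambda_e=\Lambda_e(\varepsilon)$. The process $c_e(\lceil\Lambda_e(t)\rceil)$ is bounded and predictable, so
$$
\mathsf E[F_e(\Lambda_e)]=\mathsf E\int_0^\varepsilon c_e(\lceil\Lambda_e(t)\rceil)\,d\Lambda_e(t)=\mathsf E\int_0^\varepsilon c_e(\lceil\Lambda_e(t)\rceil)\,dY_e(t)\le\mathsf E[Y_e\,c_e(\lceil\Lambda_e\rceil)].
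$$
When $\Lambda_e>0$, apply (1) with $z=Y_e$ and $m=\lceil\Lambda_e\rceil-1$, and then (EC.1). This gives
$$
Y_e\,c_e(\lceil\Lambda_e\rceil)\le\lambda Y_e\,c_e(Y_e)+F_e(\Lambda_e)/2,
$$
which also holds trivially when $\Lambda_e=0$. Hence
$$
\mathsf E[F_e(\Lambda_e)]\le2\lambda\,\mathsf E[Y_e\,c_e(Y_e)].\tag{EC.3}
$$

*Step 3: the deviations.* Player $i\in D'$ deviates to $g_i(T_i)$. Every other player deviates to $g_i(u)$, with $u$ uniform on $[0,\varepsilon]$. Active players outside $D'$ have $T_i>\varepsilon$, so $Z_e\le Y_e+\Lambda_e/\varepsilon$.

With $k=\lceil4/\varepsilon\rceil$ we have $2Z_e\le k\max\{Y_e,\Lambda_e\}$. By (EC.1),
$$
Z_e\,c_e(\lceil Z_e\rceil)\le k^r\big(Y_e\,c_e(Y_e)+F_e(\Lambda_e)\big).
$$
Lemma 2, (EC.2) and (EC.3) bound the expected equilibrium cost by
$$
2\lambda\,k^r(1+2\lambda)\cdot2r\lambda\,\varepsilon\,C_{\rm pr}=O(\varepsilon^{-d})\,C_{\rm pr}.
$$

*Lower bound.* Let $m=\lfloor\min\{\sqrt n,1/(2\varepsilon)\}\rfloor$. If $m=0$, the claimed bound is a constant and holds trivially. Otherwise take $m+1$ links of cost $x^d$. For each pair of links, create one player who must choose one of the two. This requires $m(m+1)/2\le n$ players.

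Draw a link $v$ uniformly, and activate the $m$ players whose pair contains $v$. The prophet sends each of them to her other link, at total cost $m$.

With probability $(1-\varepsilon)^m\ge1/2$ nobody is detected, and given this event $v$ is still uniform. In the profile played on this event, the mean number of players who choose $v$ is $m/2$, and all of them are active. By Jensen's inequality, the expected cost is at least $(m/2)^r/2$. The ratio is therefore at least $2^{-r-1}m^d$. Finally, $m\ge\min\{\sqrt n,1/\varepsilon\}/4$. ∎

### Proof of Theorem 6

*Upper bounds.* A commodity with $0\in K_i$ can be given $x_i=0$ and discarded. Rescale the others so that the minimum of the norm on $K_i$ is $1$, attained at $z_i$.

The function $\mathsf{OPT}$ is continuous, positively homogeneous and subadditive. Hence $P=\{b\ge0:\mathsf{OPT}(b)\le1\}$ is closed and convex. It contains the unit vectors and, by monotonicity of the norm, lies in $[0,1]^k$. By homogeneity, it suffices to bound $\|\sum_ib_ix_i\|$ for $b\in P$.

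Let $a$ maximize $\prod_ia_i$ over $P$, and choose $y_i\in K_i$ with $\|\sum_ia_iy_i\|=1$. The first-order condition reads
$$
\sum_ib_i/a_i\le k\quad\text{for all }b\in P.\tag{EC.4}
$$
Suppose that $\gamma>0$ satisfies
$$
\Big\|\sum_ib_ia_iy_i\Big\|\le\gamma\quad\text{for all }b\in P.\tag{EC.5}
$$
Put $\eta=\frac12\sqrt{k/\gamma}$, $\theta_i=\min\{1,\eta a_i\}$ and $x_i=\theta_iy_i+(1-\theta_i)z_i$. Then $a_i(1-\theta_i)\le1/(4\eta)$. For $b\in P$, (EC.4) and (EC.5) give
$$
\Big\|\sum_ib_ix_i\Big\|\le\eta\gamma+\sum_ib_i(1-\theta_i)\le\eta\gamma+\frac k{4\eta}=\sqrt{k\gamma}.
$$
Since $b_i\le1$, inequality (EC.5) always holds with $\gamma=1$. This proves the first claim.

For the $\ell_r$ norm, we show that (EC.5) holds with $\gamma=k^{-1/r}$. Let $U=\sum_ia_iy_i$. The vector $t=(1,\dots,1)$ maximizes $\prod_it_i$ over $t\ge0$ subject to $\|\sum_it_ia_iy_i\|^r\le1$. By the Lagrange conditions, the numbers $\sum_ea_iy_{ie}U_e^d$ are equal for all $i$. They add up to $\|U\|^r=1$, so each equals $1/k$. Hölder's inequality on each resource gives
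$$
\Big\|\sum_ib_ia_iy_i\Big\|^r\le\sum_eU_e^d\sum_ib_i^ra_iy_{ie}=\frac1k\sum_ib_i^r\le\frac{\mathsf{OPT}(b)^r}k .
$$
The last step uses the superadditivity of $u\mapsto u^r$ and the normalization of the $K_i$. This proves the second claim.

*Lower bound.* The projective plane of order $q$ has $k$ points and $k$ lines. Make each line a source, with an arc to each of its $q+1$ points. Join each point to a common sink.

The unit flows $x_i$ put a total of $k$ on the $k$ arcs that enter the sink. So some point $v$ receives at least $1$. Give unit demand to the $q+1$ lines through $v$, and no demand to the others. The fixed routing then has maximum load at least $1$.

The prophet lets each of these lines send $1/k$ to $v$ and $(q+1)/k$ to each of its other $q$ points. Two such lines meet only at $v$, so the maximum load is $(q+1)/k$. The ratio is at least
$$
\frac k{q+1}=q+\frac1{q+1}>\sqrt k-\frac12,
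$$
because $\big(q+\frac12+\frac1{q+1}\big)^2>q^2+q+1$. ∎
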